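\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\E}{E}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Concavity of Consumption Functions at a Given Discount Factor and Interest Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\cite{Toda2021} has shown that if consumption is concave for all discount factors, returns, and incomes, then utility has constant relative risk aversion (CRRA). This paper fixes the discount factor $\beta$ and the risk-free return $R$, assumes no differentiability, and gives necessary and sufficient conditions for concavity under income risk alone, for every $(\beta,R)$. If $\beta R>1$, CRRA is necessary even when income is i.i.d.\ with two values, at any finite or infinite horizon. With serially independent income, concavity at any horizon is equivalent to one explicit inequality on two-point risks. With arbitrary income, it is equivalent to the existence of an invariant convex set in $\R^3$. For $\beta=1/R\le 1$ this reduces to concave inverse prudence; for $\beta R<1$ it is strictly weaker and depends on $\beta$ and $R$ separately.
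\end{abstract}

\section{Introduction}

\cite{Keynes1936} held that a richer household spends less of an additional dollar, and a sizable literature asks which preferences make this behavior optimal. \cite{CarrollKimball1996} prove that hyperbolic absolute risk aversion (HARA) yields concave consumption functions, and \cite{MaStachurskiToda2020} treat constant relative risk aversion (CRRA) with an infinite horizon and a borrowing constraint. \cite{Toda2021} proves a converse: a utility function on $(0,\infty)$ with $u'''>0$ and the Inada conditions must be CRRA if consumption is concave for every joint distribution of the discount factor $\beta$, the return $R$, and income. (\citealp[Section 5]{Muraviev2011}, has an earlier result of this kind.) Impatience enlarges the class. \cite{Suen2011} shows that concavity of inverse absolute prudence $-u''/u'''$ is sufficient when $\beta R\le 1$. Most recently, \cite{Toda2026} shows that this condition characterizes concavity in all problems with stochastic discounting and returns satisfying $\E_t[\beta_{t+1}R_{t+1}]\le 1$, whereas HARA is necessary if the bound 1 is raised or if one considers all problems with $\beta_tR_t\ge 1$.

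Each of these necessity results assumes concavity in a family of problems across which the discount factor or the return varies. In the standard income fluctuation problem, however, $\beta$ and $R$ are two given numbers and only income is uncertain. Which utility functions guarantee concavity there? I answer this question for every pair $(\beta,R)$, without assuming that $u$ is differentiable.

There are three results. Theorem \ref{thm:crra} shows that if $\beta R>1$, then CRRA is necessary even for i.i.d.\ two-point income at a single horizon, finite or infinite. If $\beta R\le 1$, CRRA is still necessary unless relative risk aversion is strictly higher at infinity than at zero. Theorem \ref{thm:indep} shows that with serially independent income, one inequality on two-point risks is necessary and sufficient at every horizon. This inequality is strictly weaker than concave inverse prudence for every $\beta R\le 1$. Theorem \ref{thm:general} gives a necessary and sufficient condition for arbitrary income processes. It implies that income risk alone makes concave inverse prudence necessary when $\beta=1/R\le 1$, but never when $\beta R<1$.

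\section{Main results}\label{sec:main}

Fix constants $\beta,R>0$ and write $\lambda\coloneqq\beta R$. Given a horizon $T\in\{1,2,\dots,\infty\}$ and initial wealth $w_0=w>0$, the agent solves
\begin{subequations}\label{eq:IF}
\begin{align}
&\text{maximize} && \E\sum_{t=0}^T\beta^tu(c_t)\\
&\text{subject to} && w_{t+1}=R(w_t-c_t)+Y_{t+1},\quad 0\le c_t\le w_t.
\end{align}
\end{subequations}
Information is described by an event tree in which each node has finitely many successors, all with positive probability. Income $(Y_t)$ is adapted and takes values in a compact subset of $(0,\infty)$. Income is called \emph{independent} (or \emph{i.i.d.}) if the $Y_t$ have this property and generate the agent's information.

The following assumptions are in force throughout. The function $u:(0,\infty)\to\R$ is strictly increasing and strictly concave, and its right derivative tends to $\infty$ at zero and to 0 at infinity. We put $u(0)=u(0+)\in[-\infty,\infty)$. When $T=\infty$, we keep lifetime utility finite by requiring
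\begin{equation}
\beta<1\quad\text{and}\quad\sum_{t=0}^\infty\beta^t\max\{u(R^t),0\}<\infty.\label{eq:finite}
\end{equation}
For $p>0$, let $f(p)$ be the unique maximizer of $u(x)-px$. Then $f$ is a continuous nonincreasing map of $(0,\infty)$ onto itself. It is strictly decreasing exactly when $u$ is differentiable, and in that case $f=(u')^{-1}$.

Let $V(w)$ be the value of \eqref{eq:IF}. The \emph{consumption function} $c(w)$ is the optimal $c_0$; consumption functions at later nodes are those of the continuation problems. At a terminal node (horizon 0) we have $c(w)=w$ and $V=u$. Index the date 1 nodes by $n=1,\dots,N$, let $\pi_n$ and $y_n$ be their probabilities and incomes, and let $\hat c_n$ be their consumption functions. The first lemma collects standard facts. All lemmas are proved in the appendix.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Problem \eqref{eq:IF} has a finite value and a unique solution, to which every maximizing sequence of plans converges node by node. If $T=\infty$, then $c$ is the pointwise limit of the consumption functions of the finite truncations.
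\item Suppose that $T<\infty$ and $u$ is differentiable. Then $c$ is positive, continuous, and strictly increasing, and $V'=u'\circ c$. If
\begin{equation}
g(s)\coloneqq f\left(\lambda\sum_{n=1}^N\pi_nu'(\hat c_n(Rs+y_n))\right),\quad s\ge 0,\label{eq:g}
\end{equation}
then $c(w)=w$ for $w\le g(0)$, and $c(s+g(s))=g(s)$ for $s\ge 0$.
\end{enumerate}
\end{lem}

The next lemma is the reason why $\beta$ and $R$ need not vary. Savings are worthless after a very large windfall, so the chance of one acts like a lower discount factor.

\begin{lem}\label{lem:windfall}
Fix $T$ and let $M\to\infty$.
\begin{enumerate}
\item Let income be i.i.d., equal to $y$ with probability $q\in(0,1)$ and to $M$ otherwise. Then $c$ converges pointwise to the consumption function of the problem with constant income $y$, discount factor $\beta q$, and the same $R$ and $T$.
\item Fix the distribution of $Y_1$ and let $Y_t=M$ for $t\ge 2$. Then $c$ converges pointwise to the consumption function of the one-period problem with income $Y_1$.
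\end{enumerate}
\end{lem}

\begin{lem}\label{lem:det}
Let $c$ be the consumption function of the problem with constant income $y$ and discount factor $\mu/R$, where $0<\mu\le\lambda$. If $f(p/\mu)>y$, then
\begin{equation}
S(p)\coloneqq\sum_{t=1}^TR^{-t}\max\{f(p/\mu^t)-y,0\}\label{eq:S}
\end{equation}
is finite and $c(f(p)+S(p))=f(p)$.
\end{lem}

Call $u$ \emph{regular} if it is twice differentiable and $u''$ is negative and locally Lipschitz. The set $D$ on which $u'''$ exists then has full measure. Define
\begin{equation*}
\tau(x)\coloneqq-\frac{u'(x)}{u''(x)},\qquad\gamma(x)\coloneqq\frac{x}{\tau(x)},\qquad\kappa(x)\coloneqq\frac{u'(x)u'''(x)}{u''(x)^2}=1+\tau'(x),
\end{equation*}
the last for $x\in D$. Thus $\tau$ is risk tolerance, $\gamma$ is relative risk aversion, and $\kappa/\tau$ is absolute prudence. For differentiable $u$ and $\mu>0$, let
\begin{equation*}
h_\mu(x)\coloneqq f(u'(x)/\mu).
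\end{equation*}
This is an increasing bijection of $(0,\infty)$ with inverse $h_{1/\mu}$.

\begin{lem}\label{lem:regular}
Suppose that $\lambda\le 1$, $u$ is differentiable, and $h_\mu$ is concave for all $\mu\ge 1/\lambda$. Then $u$ is regular, $\tau(0+)=0$, and
\begin{equation}
1\le\kappa(x')\le\kappa(x)\quad\text{whenever $x,x'\in D$ and $u'(x')\le\lambda u'(x)$.}\label{eq:mono}
\end{equation}
\end{lem}

Condition \eqref{eq:mono} implies $\kappa\ge 1$ on all of $D$, so that $u'''>0$ on $D$ and $\tau$ is nondecreasing. Here is the first main result.

\begin{thm}\label{thm:crra}
Fix $\beta,R>0$ and $T\in\{1,2,\dots,\infty\}$. Suppose that $c$ is concave whenever income is i.i.d.\ and takes at most two values.
\begin{enumerate}
\item If $\beta R>1$, then $u$ is CRRA.
\item For any value of $\beta R$, $u$ is regular and satisfies \eqref{eq:mono}.
\item The limits $\gamma(0),\gamma(\infty)\in[0,\infty]$ exist, and $\gamma(0)\le\gamma(x)\le\gamma(\infty)$ for all $x$. In particular, $u$ is CRRA unless $\gamma(0)<\gamma(\infty)$.
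\end{enumerate}
\end{thm}

\begin{proof}
Pointwise limits preserve concavity. By Lemma \ref{lem:windfall}(i), the function $c$ in Lemma \ref{lem:det} is therefore concave for all $y>0$ and $\mu\in(0,\lambda]$. Letting $p\downarrow 0$ shows that it is unbounded, so it is strictly increasing and its inverse is convex. Hence
\begin{equation}
S(p)=c^{-1}(f(p))-f(p)\ \text{is a convex function of $f(p)$ where $f(p/\mu)>y$.}\label{eq:Sconvex}
\end{equation}

We first show that $u$ is differentiable. Suppose that $f(p)=f(p')$ with $p<p'$. Given $\mu\le\lambda$, take $y<f(p'/\mu)$. Then $S(p)=S(p')$ by \eqref{eq:Sconvex}. Every term of \eqref{eq:S} is nonincreasing in $p$, so $f(p/\mu)=f(p'/\mu)$. Thus $f$ is constant on each interval $[p/\mu,p'/\mu]$, and hence on $[p/\lambda,\infty)$. This contradicts $f>0$ and $f(\infty)=0$.

Next, let $\mu\le\lambda$ and $\mu<1$. Given $\bar x>0$, choose $y$ with $h_{\mu^2}(\bar x)<y<h_\mu(\bar x)$. For $x$ near $\bar x$ we have $S(u'(x))=(h_\mu(x)-y)/R$. By \eqref{eq:Sconvex}, $h_\mu$ is convex near every point, and so it is convex. Taking inverses, and noting that $h_1$ is the identity, we find that
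\begin{equation}
h_\mu\ \text{is concave for all $\mu\ge\max\{1,1/\lambda\}$.}\label{eq:hconcave}
\end{equation}

(i) Let $1<\mu\le\lambda$. For $x>y$, the function
\begin{equation*}
S(u'(x))=\sum_{t=1}^TR^{-t}(h_{\mu^t}(x)-y)
\end{equation*}
is convex by \eqref{eq:Sconvex}, while each term is concave by \eqref{eq:hconcave}. The first term is therefore both convex and concave. Since $y$ is arbitrary and $h_\mu(0+)=0$, the map $h_\mu$ is linear. In other words, $f(p/\mu)/f(p)$ does not depend on $p$ for $\mu\in(1,\lambda]$, and by iteration for all $\mu>0$. By continuity and Cauchy's equation, $f$ is a multiple of a power function. Thus $u$ is CRRA.

(ii) This follows from (i) if $\lambda>1$, and from \eqref{eq:hconcave} and Lemma \ref{lem:regular} if $\lambda\le 1$.

(iii) By \eqref{eq:mono}, $\kappa(x)$ tends to $\sup_D\kappa$ as $x\downarrow 0$ and to $\inf_D\kappa$ as $x\to\infty$. Since $\tau(0+)=0$, we have
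\begin{equation*}
\frac{1}{\gamma(x)}=\frac1x\int_0^x(\kappa(z)-1)\,dz.
\end{equation*}
This average lies between $\inf_D\kappa-1$ and $\sup_D\kappa-1$. It tends to the former at infinity and to the latter at zero.
\end{proof}

To obtain exact conditions when $\beta R\le 1$, we follow the first three derivatives of the value function backward in time. Let $u$ be regular. For $x\in D$ and $v>0$, put
\begin{equation*}
j(x,v)\coloneqq\left(u'(x),-vu''(x),v^2u'''(x)\right).
\end{equation*}
In a finite-horizon problem, call $w$ a \emph{smooth point} if $c$ is continuously differentiable near $w$, $c'(w)>0$, $c''(w)$ exists, and $c(w)\in D$. At such a point, $V'=u'\circ c$ gives
\begin{equation}
J(w)\coloneqq(V',-V'',V''')(w)=j(c(w),c'(w))+\left(0,0,u''(c(w))c''(w)\right).\label{eq:J}
\end{equation}
Write $\hat J_n$ for the same vector at the date 1 node $n$. For $\xi=(p,a,b)$ with $p,a>0$, define
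\begin{equation*}
K(\xi)\coloneqq\frac{pb}{a^2},\qquad x(\xi)\coloneqq f(\lambda p),\qquad m(\xi)\coloneqq\frac{\lambda Ra}{\lambda Ra-u''(x(\xi))}\in(0,1).
\end{equation*}
Note that $K(j(x,v))=\kappa(x)$. If $x=x(\xi)\in D$ and $m=m(\xi)$, define also
\begin{equation}
\Gamma(\xi)\coloneqq j(x,m)+\left(0,0,m^2(1-m)\frac{u''(x)^2}{u'(x)}\left(K(\xi)-\kappa(x)\right)\right).\label{eq:Gamma}
\end{equation}
Call $\xi$ \emph{admissible} if either $x(\xi)\notin D$ or $K(\xi)\ge\kappa(x(\xi))$. Increasing $b$ preserves admissibility.

\begin{lem}\label{lem:recursion}
Suppose that $u$ is regular and $T<\infty$.
\begin{enumerate}
\item Almost every $w$ is a smooth point, and $c$ is concave if $c''\le 0$ almost everywhere.
\item For almost every $s>0$, we have $g(s)\in D$ and each $Rs+y_n$ is a smooth point of $\hat c_n$. The map $s\mapsto s+g(s)$ sends null sets to null sets.
\item For every $s$ with the two properties in (ii), $w=s+g(s)$ is a smooth point. If $\xi=\sum_n\pi_n\hat J_n(Rs+y_n)$, $x=x(\xi)$, and $m=m(\xi)$, then $c(w)=x$, $c'(w)=m$, $J(w)=\Gamma(\xi)$, and
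\begin{equation}
c''(w)=-\frac{m^2(1-m)}{\tau(x)}\left(K(\xi)-\kappa(x)\right).\label{eq:c2}
\end{equation}
\end{enumerate}
\end{lem}

Concavity is thus a question of admissibility. The following lemma reduces that question to two states. It also shows that no new condition arises if the poorer state has the higher marginal propensity to consume.

\begin{lem}\label{lem:twopoint}
Suppose that $u$ is regular and satisfies \eqref{eq:mono}.
\begin{enumerate}
\item If all convex combinations of two points of a set in $(0,\infty)^3$ are admissible, then so is every point of its convex hull.
\item Let $x_1\le x_2$ be in $D$, let $v_1\ge v_2>0$, and let $(\pi_1,\pi_2)$ be a probability vector. If $\sum_n\pi_nj(x_n,1)$ is admissible, then so is $\sum_n\pi_nj(x_n,v_n)$.
\end{enumerate}
\end{lem}

\begin{thm}\label{thm:indep}
Fix $\beta,R>0$ and $T\in\{1,2,\dots,\infty\}$. The following are equivalent.
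\begin{enumerate}
\item With horizon $T$, $c$ is concave for every independent income process.
\item With horizon 1, $c$ is concave whenever income takes at most two values.
\item $u$ is regular, and for every $x\in D$ and every $D$-valued random variable $X$ with at most two values,
\begin{equation}
u'(x)=\beta R\E[u'(X)]\implies\frac{u'(x)u'''(x)}{u''(x)^2}\le\frac{\E[u'(X)]\E[u'''(X)]}{(\E[u''(X)])^2}.\label{eq:criterion}
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:windfall}(ii) shows that (i) implies (ii). Observe that \eqref{eq:criterion} says precisely that $\E[j(X,1)]$ is admissible, and that $\hat J_n=j(\cdot,1)$ when the horizon is 1.

Assume (ii). Then $u$ is regular by Theorem \ref{thm:crra} with $T=1$. Given $x$ and $X$ with $u'(x)=\lambda\E[u'(X)]$, take $s>0$ so small that $Y_1\coloneqq X-Rs$ is positive. Then $g(s)=x$, and \eqref{eq:c2} gives \eqref{eq:criterion}. Thus (iii) holds.

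Assume (iii). Lemma \ref{lem:recursion} gives (ii), so \eqref{eq:mono} holds by Theorem \ref{thm:crra}. We prove (i) for finite horizons by induction, starting from $c(w)=w$ at horizon 0. By independence, all $\hat c_n$ equal a single function $\hat c$, which is increasing and, by the induction hypothesis, concave. Take $s$ as in Lemma \ref{lem:recursion}(ii) and put
\begin{equation*}
x_n=\hat c(Rs+y_n),\qquad v_n=\hat c'(Rs+y_n).
\end{equation*}
If $y_n\le y_{n'}$, then $x_n\le x_{n'}$ and $v_n\ge v_{n'}$. By \eqref{eq:criterion} and Lemma \ref{lem:twopoint}(ii), every convex combination of two of the vectors $j(x_n,v_n)$ is admissible. By Lemma \ref{lem:twopoint}(i), so is $\sum_n\pi_nj(x_n,v_n)$. By \eqref{eq:J} and $\hat c''\le 0$, the vector $\xi$ in Lemma \ref{lem:recursion}(iii) is obtained from this one by weakly increasing the third coordinate. Hence $c''\le 0$ almost everywhere, and $c$ is concave. The case $T=\infty$ follows from Lemma \ref{lem:basic}(i).
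\end{proof}

Since (iii) does not involve $T$, it makes the consumption functions at all dates concave. When income is serially dependent, the richer state can have the higher marginal propensity to consume, and \eqref{eq:criterion} is no longer sufficient. The exact condition is as follows.

\begin{thm}\label{thm:general}
Fix $\beta,R>0$. The consumption function is concave for every finite horizon and every income process if and only if $u$ is regular and there is a convex set $\cC\subset(0,\infty)^3$ such that
\begin{enumerate}
\item $j(x,1)\in\cC$ for all $x\in D$, and
\item if $\xi\in\cC$ and $x(\xi)\in D$, then $K(\xi)\ge\kappa(x(\xi))$ and $\Gamma(\xi)\in\cC$.
\end{enumerate}
Under \eqref{eq:finite}, concavity then holds for $T=\infty$ as well.
\end{thm}

\begin{proof}
Suppose that $\cC$ exists. We claim that $J(w)\in\cC$ and $c''(w)\le 0$ for almost every $w$. At horizon 0, and for $w<g(0)$ at any horizon, this follows from (i). For $w>g(0)$, argue by induction on the horizon. For almost every $s$, the vector $\xi$ in Lemma \ref{lem:recursion}(iii) is in $\cC$ by convexity, and the claim follows from (ii). Lemmas \ref{lem:recursion}(i) and \ref{lem:basic}(i) now give concavity.

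Conversely, suppose that $c$ is always concave. By Theorem \ref{thm:crra}, $u$ is regular and $u'''>0$ on $D$. Let $\cC$ be the convex hull of the vectors $J(w)$, taken over all finite-horizon problems and all smooth points. By \eqref{eq:J}, $\cC\subset(0,\infty)^3$, and horizon 0 gives (i).

To prove (ii), let $\xi=\sum_{n=1}^N\pi_n\hat J_n(w_n)$ be a convex combination of vectors from $N$ problems, with $x(\xi)\in D$. We may assume that these problems have a common horizon. Indeed, let $M_0$ bound the terminal wealth attainable in problem $n$ from initial wealth $w_n+1$, and append dates with deterministic incomes $M_1,M_2,\dots$ such that $\lambda u'(M_{i+1})\le u'(M_i)$. By Lemma \ref{lem:basic}(ii) and backward induction, an agent with wealth at most $M_0$ at the old terminal date never saves again. Hence the consumption function is unchanged near $w_n$.

Now choose $s>0$ with $y_n\coloneqq w_n-Rs>0$ for all $n$. Consider the problem in which, with probability $\pi_n$, the agent receives $y_n$ at date 1 and continues with problem $n$. Its consumption function is concave, so Lemma \ref{lem:recursion}(iii) gives $K(\xi)\ge\kappa(x(\xi))$ and $\Gamma(\xi)=J(s+g(s))\in\cC$.
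\end{proof}

For CRRA utility $\kappa$ is constant, and one can take $\cC=\{pb\ge\kappa a^2\}$, which is the argument of \cite{CarrollKimball1996}. Thus for $\beta R>1$, all three theorems describe exactly the CRRA class. The two corollaries below apply Theorem \ref{thm:general} to $\beta R=1$ and $\beta R<1$. Both use the following identity. If $\xi=(p,a,b)=\sum_n\pi_nj(x_n,v_n)$, then
\begin{equation}
K(\xi)=\frac{\sum_nq_n\kappa(x_n)A_n^2}{\left(\sum_nq_nA_n\right)^2},\quad\text{where}\quad q_n=\frac{\pi_nu'(x_n)}{p},\quad A_n=\frac{v_n}{\tau(x_n)}.\label{eq:Kmix}
\end{equation}
The weights $q_n$ sum to one.

\begin{cor}\label{cor:one}
Let $\beta R=1$ and $\beta\le 1$. The consumption function is concave for every finite horizon and every income process if and only if $u$ is three times continuously differentiable, $u''<0<u'''$, and $-u''/u'''$ is concave.
\end{cor}

\begin{proof}
For $u$ with the stated smoothness and signs, let $\Phi(p)\coloneqq p/\kappa(f(p))$ and $\iota\coloneqq-u''/u'''$, so that $\Phi(u'(x))=-u''(x)\iota(x)$. If either $\Phi$ or $\iota$ is concave, then both are locally Lipschitz, and $\Phi'(u'(x))=1-\iota'(x)$ almost everywhere. Hence $\Phi$ is concave if and only if $\iota$ is. In that case $\cC=\{a^2/b\le\Phi(p)\}$ satisfies Theorem \ref{thm:general}, which proves sufficiency.

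Conversely, let $\cC$ be as in Theorem \ref{thm:general}. By \eqref{eq:mono}, $\kappa$ is nonincreasing on $D$. Fix $\bar x>0$ and choose $x_1,x,x_2\in D$ at which $u'-u'(\bar x)$ equals $3\epsilon$, $\epsilon$, and $-\epsilon$, up to $o(\epsilon)$. Apply \eqref{eq:criterion} to $X\in\{x_1,x_2\}$. As $\epsilon\downarrow 0$, the probabilities tend to $1/2$, and we obtain
\begin{equation*}
\kappa(\bar x-)\le\tfrac12\left(\kappa(\bar x-)+\kappa(\bar x+)\right).
\end{equation*}
Thus $\kappa$ has no jumps. It follows that $\tau$ is continuously differentiable, so $u'''$ exists everywhere and is continuous and positive. Absolute prudence $P(p)\coloneqq(\kappa/\tau)(f(p))$ is continuous and nondecreasing in $p$.

Since $\lambda=1$, \eqref{eq:Gamma} gives $\Gamma(j(x,v))=j(x,v')$ with $1/v'=1+1/(Rv)$. Hence $j(x,m_k)\in\cC$ for all $x$ and $k\ge 0$, where $1/m_k=\sum_{i=0}^kR^{-i}$. The ratios $r_k=m_k/m_{k+1}$ exceed 1, and they tend to 1 because $R\ge 1$.

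Suppose that $P(p_1)/P(p_2)\in\{1,r_0,r_1,\dots\}$. With $x_n=f(p_n)$, we can then pick $v_1,v_2$ among the $m_k$ so that $v_1P(p_1)=v_2P(p_2)\eqqcolon d$. This gives
\begin{equation*}
j(x_n,v_n)=\left(p_n,d\Phi(p_n),d^2\Phi(p_n)\right)\in\cC.
\end{equation*}
Admissibility of the midpoint of these two vectors reads
\begin{equation}
\Phi\left(\frac{p_1+p_2}{2}\right)\ge\frac{\Phi(p_1)+\Phi(p_2)}{2}.\label{eq:midpoint}
\end{equation}

If $\Phi$ is not concave, there are a compact interval and an affine function $\ell$ such that $\Phi-\ell$ vanishes at the endpoints and has a negative minimum. Let $p^*$ be the largest minimizer. Then \eqref{eq:midpoint} fails for $p_1=p^*+\epsilon$ and $p_2=p^*-\epsilon$, for all small $\epsilon>0$. But $P(p^*+\epsilon)/P(p^*-\epsilon)$ is continuous in $\epsilon$, is at least 1, and tends to 1. It therefore equals 1 or some $r_k$ for arbitrarily small $\epsilon$, a contradiction.
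\end{proof}

\begin{cor}\label{cor:impatient}
Let $\lambda=\beta R<1$. In (i) and (ii), suppose that $u$ is regular and $\tau$ is concave with $0<\alpha\le\tau'\le\alpha+\epsilon$ on $D$.
\begin{enumerate}
\item If $\epsilon\le(1-\lambda)(\lambda^{-\alpha}-1)^2$, then $c$ is concave for every independent income process.
\item If $\lambda^{-\alpha}>1+1/R$ and $\epsilon\le(1-\lambda)(\lambda^{-\alpha}-1-1/R)^2$, then $c$ is concave for every income process.
\item Suppose that $u$ has constant relative risk aversion $\gamma$ on some interval $(0,\bar x)$, and that $\lambda^{-1/\gamma}<1+1/R$. If $c$ is concave for every finite horizon and every income process, then $u$ is CRRA on $(0,\infty)$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i) and (ii), $\kappa\ge 1$ is nonincreasing, so \eqref{eq:mono} holds. Since $\tau'\ge\alpha$, the function $\tau\cdot(u')^\alpha$ is nondecreasing, and hence
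\begin{equation}
\tau(x')\ge\lambda^{-\alpha}\tau(x)\quad\text{whenever $u'(x')\le\lambda u'(x)$.}\label{eq:tauratio}
\end{equation}
Put $\underline m=1$ in case (i) and $\underline m=1-\lambda^\alpha/R$ in case (ii). In both cases $\underline m\lambda^{-\alpha}>1$ and $\epsilon\le(1-\lambda)(\underline m\lambda^{-\alpha}-1)^2$.

We claim that $\xi=\sum_{n=1}^2\pi_nj(x_n,v_n)$ is admissible if $v_1,v_2\in[\underline m,1]$. Let $x_1\le x_2$ and $x=x(\xi)\in D$. If $x_2\le x$, then $\kappa(x_n)\ge\kappa(x)$ for both $n$, and the claim follows from \eqref{eq:Kmix} and Jensen's inequality. Otherwise $u'(x_2)<u'(x)=\lambda p\le\lambda u'(x_1)$. Then $q_2<\lambda$, $\kappa(x_1)\ge\kappa(x)$, and $A_1/A_2\ge\underline m\lambda^{-\alpha}$ by \eqref{eq:tauratio}. Since $\kappa(x_2)\ge\kappa(x)-\epsilon$, \eqref{eq:Kmix} gives
\begin{align*}
\left(K(\xi)-\kappa(x)\right)(q_1A_1+q_2A_2)^2&\ge\kappa(x)q_1q_2(A_1-A_2)^2-\epsilon q_2A_2^2\\
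&\ge q_2A_2^2\left[(1-\lambda)(\underline m\lambda^{-\alpha}-1)^2-\epsilon\right]\ge 0.
\end{align*}
This proves the claim, and (i) follows from Theorem \ref{thm:indep}.

(ii) Let $\cC$ be the convex hull of the vectors $j(x,v)+(0,0,e)$ with $x\in D$, $v\in[\underline m,1]$, and $e\ge 0$. By the claim and Lemma \ref{lem:twopoint}(i), every $\xi=(p,a,b)\in\cC$ is admissible. In view of \eqref{eq:Gamma}, it remains to show that $m=m(\xi)\ge\underline m$. The function $p\mapsto-u''(f(p))=p/\tau(f(p))$ is convex, because its derivative $(\kappa/\tau)(f(p))$ is nondecreasing. Jensen's inequality gives $a\ge\underline mp/\tau(f(p))$. By \eqref{eq:tauratio},
\begin{equation*}
\frac{m}{1-m}=\frac{Ra\,\tau(f(\lambda p))}{p}\ge R\underline m\lambda^{-\alpha}=\frac{\underline m}{1-\underline m}.
\end{equation*}

(iii) Let $\cC$ be as in Theorem \ref{thm:general}, take $\bar x$ maximal, and suppose that $\bar x<\infty$. Put $\theta=\lambda^{1/\gamma}$ and $\bar\kappa=1+1/\gamma$. For $x<\bar x$, \eqref{eq:Gamma} gives $\Gamma(j(\theta x,v))=j(x,v')$ with $1/v'=1+\theta/(Rv)$. Hence $j(x,m_k)\in\cC$ for all $x<\bar x$, where $1/m_k=\sum_{i=0}^k(\theta/R)^i$. The limit of $m_k$ is $\max\{1-\theta/R,0\}$, which is below $\theta$ by assumption. Fix $k$ with $m_k<\theta$.

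By \eqref{eq:mono}, $\kappa\le\bar\kappa$ on $D$. Since $\bar x$ is maximal, there are points $x_2\in D$ arbitrarily close to $\bar x$ with $\kappa(x_2)<\bar\kappa$. Choose one so close that $x_1\coloneqq\gamma m_k\tau(x_2)<\theta\bar x$, and let
\begin{equation*}
\xi=(1-\pi)j(x_1,m_k)+\pi j(x_2,1)\in\cC.
\end{equation*}
For small $\pi>0$ we have $x(\xi)<\bar x$. Since $A_1=A_2$ in \eqref{eq:Kmix},
\begin{equation*}
K(\xi)=q_1\bar\kappa+q_2\kappa(x_2)<\bar\kappa=\kappa(x(\xi)),
\end{equation*}
a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem \ref{thm:crra} contains the necessity theorem of \cite{Toda2021} and its corollary for a given $\beta$. The one-period problem there permits borrowing. If its consumption function is $\tilde c$, then that of \eqref{eq:IF} is $\min\{w,\tilde c(w)\}$, which is concave whenever $\tilde c$ is. So it suffices to apply part (i) with $T=1$ and any one pair satisfying $\beta R>1$. As in that paper, shifting consumption, wealth, and income by a constant turns the domain into a half-line and CRRA into HARA. I have not treated the other domains allowed by \cite{Toda2026}. The Inada condition at infinity cannot be removed. For $u(x)=x+\log x$ and $\lambda>1$, the one-period Euler equation gives
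\begin{equation*}
g(s)=\left(\lambda-1+\lambda\E[(Rs+Y_1)^{-1}]\right)^{-1}.
\end{equation*}
This function is concave, and hence so is $c$, although $u$ is not HARA.

Part (iii) of Theorem \ref{thm:crra} shows that for many preferences no degree of impatience restores concavity. Suppose that relative risk aversion is strictly decreasing, as for $u'(x)=x^{-1}+x^{-2}$, or that it departs from a constant on a compact interval only. Then at every $\beta$, $R$, and $T$, some i.i.d.\ income process with at most two values has a nonconcave consumption function.

Sufficiency in Corollary \ref{cor:one} is due to \cite{Suen2011} and \cite{Toda2026}; what is new is necessity at a single pair $(\beta,R)$. Serial dependence is essential for it. To see this, let $\lambda\le 1$ and suppose that $\kappa(x)=k(1/u'(x))$ with $k\ge 1$ convex and nonincreasing. Then $\kappa$ and $1/\tau$ are both nonincreasing. For $\xi=\sum_n\pi_nj(x_n,1)$, \eqref{eq:Kmix} and the inequalities of Chebyshev and Jensen give
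\begin{equation*}
K(\xi)\ge\sum_nq_n\kappa(x_n)\ge k\left(\sum_n\frac{q_n}{u'(x_n)}\right)=k(1/p)\ge\kappa(x(\xi)),
\end{equation*}
so \eqref{eq:criterion} holds. Concave inverse prudence demands more: it is equivalent to concavity of $\Phi$, and thus of $z\Phi(1/z)=1/k(z)$. For example, let $1/u'$ be the inverse of $z\mapsto\int_0^ze^{-1/r^2}dr$. Then $u$ is smooth and $k(z)=2+2/z^2$, whose reciprocal is strictly convex near zero. For this $u$, consumption is concave under all independent income processes whenever $\beta R\le 1$. If $\beta=1/R\le 1$, it is not concave under some dependent process.

For $\beta R<1$, consider a smooth $u$ whose risk tolerance is concave, equals $x/\gamma$ near zero, and has a slope that falls by a small $\epsilon>0$ in total. Its inverse prudence is not concave, since a positive concave function $1/k$ on $(0,\infty)$ that is constant near zero is constant. By Corollary \ref{cor:impatient}, consumption is concave under independent income. Under arbitrary income, concavity holds if $\lambda^{-1/\gamma}>1+1/R$ and fails if $\lambda^{-1/\gamma}<1+1/R$. The threshold in part (iii) is therefore sharp. Varying $\gamma$ shows that for every $(\beta,R)$ with $\beta R<1$, concave inverse prudence is not necessary for the conclusion of Theorem \ref{thm:general}, and \eqref{eq:criterion} is not sufficient. Varying $R$ with $\lambda$ fixed shows that no condition on $u$ and the product $\beta R$ alone can be equivalent to that conclusion.

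Several tools used above come from earlier work. Tracking $V'V'''/(V'')^2$ is the method of \cite{CarrollKimball1996}; Theorem \ref{thm:general} says that it proves concavity whenever concavity holds, once their cone is replaced by a general convex set. The functions $g$ and $\Phi$ appear in \cite{Toda2021}, who builds on \cite{MaStachurskiToda2020} and \citet[Section 3.16]{HLP1952}. Deriving HARA from a deterministic consumption rule that must be both concave and convex goes back to \cite{Muraviev2011}; see also \citet[Section 3]{Toda2026}, who relates deterministic problems to the curvature of $\tau$. The reduction to two-point risks is familiar from the diffidence theorem \citep{GollierKimball2018}. Lemma \ref{lem:regular} is in the spirit of the automatic smoothness of generators of convex quasi-arithmetic means \citep{PalesPasteczka2020}.

Finally, two points remain open. The condition in Theorem \ref{thm:general} is exact, but for $\beta R<1$ I do not have a closed form for it. And if $\beta R\le 1$ and concavity is required only in the infinite-horizon problem with i.i.d.\ income, then Theorem \ref{thm:crra} gives necessary conditions and Theorem \ref{thm:indep} a sufficient one, but I have not determined the exact class.

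\appendix

\section{Proof of lemmas}

Let $\rho=R$ if $R>1$. Otherwise take any $\rho>1$, with $\beta\rho<1$ if $T=\infty$. Put $B=\rho/(\rho-1)$. If initial wealth and all incomes are at most $x$, then every feasible plan satisfies $c_t\le w_t\le B\rho^tx$. Moreover,
\begin{equation}
\sum_{t=0}^T\beta^t\max\{u(C\rho^t),0\}<\infty\quad\text{for every $C>0$.}\label{eq:summable}
\end{equation}
For $T=\infty$ and $R>1$, this follows from \eqref{eq:finite} by shifting the index. For $R\le 1$, it holds because $u$ grows at most linearly.

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(i) The feasible consumption plans form a convex set that is compact and metrizable in the topology of convergence at each node. By \eqref{eq:summable} and Fatou's lemma, the objective is bounded above and upper semicontinuous. It is finite at the plan $c_t=w_t$, and strictly concave where finite. Hence it has a unique maximizer, which is the only possible limit point of a maximizing sequence.

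Let $T=\infty$, and extend the optimal plan for horizon $n$ by $c_t=Y_t$ for $t>n$. The contribution of the dates $t>n$ tends to zero for these plans. For all plans it is bounded above by a tail of \eqref{eq:summable}. The extended plans thus form a maximizing sequence.

(ii) Argue by induction on the horizon. The assertions about $\hat c_n$ imply that $g$ is positive, continuous, and strictly increasing. The first-order condition in the Bellman equation is $u'(c)\ge u'(g(w-c))$, with equality if $c<w$. This gives the stated description of $c$, and with it the stated properties. The envelope theorem gives $V'=u'\circ c$.
\end{proof}

In the next two proofs, normalize $u(y)=0$ and define
\begin{equation*}
U(x)\coloneqq\sum_{t=0}^T\beta^tu(B\rho^tx),\quad x\ge y.
\end{equation*}
The sum is finite by \eqref{eq:summable}. Each term is nonnegative and concave on $[y,\infty)$, so its ratio to $x-y$ is nonincreasing. This ratio tends to zero by the Inada condition. By dominated convergence,
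\begin{equation}
U(x)/(x-y)\downarrow 0\quad\text{as $x\uparrow\infty$.}\label{eq:sublinear}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:windfall}]
Let $W$ be the value function of any problem with horizon at most $T$ and incomes in $[y,M]$. It is increasing and concave, $W(y)\ge 0$, and $W(x)\le U(x)$ for $x\ge M$. Hence for $e>0$ and $0\le e'\le e$,
\begin{equation}
0\le W(M+e')-W(M)\le\Delta_M(e)\coloneqq\frac{e\,U(M+e)}{M+e-y}.\label{eq:Delta}
\end{equation}
By \eqref{eq:sublinear}, $\Delta_M(e)\le U(y+e)$, and $\Delta_M(e)\to 0$ as $M\to\infty$.

(i) Fix $w$. A plan $\sigma=(c_t)$ for the history along which $M$ has not yet been drawn is the same thing as a feasible plan in the problem with constant income $y$. Let $s_t=w_t-c_t$ be its savings, and let $W_t$ be the date $t$ value function of the stochastic problem. If the agent follows $\sigma$ until the first windfall and acts optimally afterward, expected utility equals, up to a finite constant independent of $\sigma$,
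\begin{equation}
\sum_{t=0}^T(\beta q)^tu(c_t)+\beta(1-q)\sum_{0\le t<T}(\beta q)^t\left[W_{t+1}(M+Rs_t)-W_{t+1}(M)\right].\label{eq:decomp}
\end{equation}
With $C=B\rho\max\{w,y\}$, we have $Rs_t\le C\rho^t-y$. By \eqref{eq:Delta}, the second sum lies between 0 and
\begin{equation*}
\sum_{0\le t<T}(\beta q)^t\Delta_M(C\rho^t-y).
\end{equation*}
This bound does not depend on $\sigma$, and it tends to zero. For $T<\infty$ that is immediate. For $T=\infty$ it follows by dominated convergence, because
\begin{equation*}
\beta^t\Delta_M(C\rho^t-y)\le\beta^tU(C\rho^t)\le U(C)
\end{equation*}
and $q<1$. The maximizers of \eqref{eq:decomp} therefore form a maximizing sequence for the first sum, and Lemma \ref{lem:basic}(i) applies.

(ii) There is nothing to prove if $T=1$. Otherwise, up to a constant, the objective is
\begin{equation*}
u(c_0)+\beta\E[u(c_1)]+\beta^2\E[W_2(M+Rs_1)-W_2(M)].
\end{equation*}
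Since $s_1$ is bounded independently of $M$, \eqref{eq:Delta} with any fixed $y$ shows that the last term tends to zero uniformly. Apply Lemma \ref{lem:basic}(i) again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:det}]
Choose $\bar p$ with $f(\bar p)=y$. Let $p_0=p$, let $p_t=\min\{p/\mu^t,\bar p\}$ for $t\ge 1$, and put $c_t=f(p_t)$. Then $p_t$ is a supergradient of $u$ at $c_t$, and $c_t=\max\{f(p/\mu^t),y\}$ for $t\ge 1$.

Let $S_n>0$ be the $n$th partial sum of \eqref{eq:S}. For $1\le t\le n$ we have $(p/\mu^t)(c_t-y)\le u(c_t)$ and $c_t\le y+R^tS_n$. Multiplying the first inequality by $(\mu/R)^t\le\beta^t$ and summing gives $pS_n\le U(y+S_n)$. By \eqref{eq:sublinear}, $S_n$ is bounded, so $S(p)<\infty$.

From initial wealth $f(p)+S(p)$, the plan $(c_t)$ has savings $s_t$ given by
\begin{equation*}
R^{-t}s_t=\sum_{t<i\le T}R^{-i}(c_i-y)\ge 0,
\end{equation*}
so it is feasible. Put $\nu_t=\mu^tp_t$. If $\mu\ge 1$, then $\nu_t=p$ for all $t$, because $p/\mu<\bar p$. If $\mu<1$, then $\nu_t$ is nonincreasing, and $\nu_{t+1}<\nu_t$ implies $c_i=y$ for all $i>t$, whence $s_t=0$. For any feasible plan $(c_t')$ with savings $s_t'\ge 0$, summation by parts gives
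\begin{align*}
\sum_{t=0}^n(\mu/R)^t\left(u(c_t')-u(c_t)\right)&\le\sum_{t=0}^n\nu_tR^{-t}(c_t'-c_t)\\
&=\sum_{t=0}^{n-1}(\nu_t-\nu_{t+1})\frac{s_t-s_t'}{R^t}+\nu_n\frac{s_n-s_n'}{R^n}\le\frac{ps_n}{R^n}.
\end{align*}
The last expression is zero for $n=T<\infty$, and tends to zero as $n\to\infty$ if $T=\infty$. Hence $(c_t)$ is optimal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Let $F(z)=f(e^{-z})$, an increasing homeomorphism of $\R$ onto $(0,\infty)$, and let $\delta=-\log\lambda\ge 0$. For $\epsilon>0$, put $\psi_\epsilon(z)=\log(F(z+\epsilon)-F(z))$. Since $F(z+d)=h_{e^d}(F(z))$, the difference $\psi_\epsilon(z+d)-\psi_\epsilon(z)$ is the logarithm of the slope of the chord of $h_{e^d}$ over $[F(z),F(z+\epsilon)]$. For $d\ge\delta$ it is nonincreasing in $z$. Equivalently,
\begin{equation}
\psi_\epsilon(z'+\eta)-\psi_\epsilon(z')\le\psi_\epsilon(z+\eta)-\psi_\epsilon(z)\quad\text{for $\eta>0$ and $z'\ge z+\delta$.}\label{eq:psi}
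\end{equation}
Take $\eta=\epsilon$. If the right-hand side were negative for some $z$, then the increments of $F$ over consecutive intervals of length $\epsilon$ beyond $z+\delta$ would decay geometrically, and $F$ would be bounded. Hence $F$ is midpoint convex and, being continuous, convex.

The right derivative $F_+'$ is thus positive and nondecreasing. Letting $\epsilon\downarrow 0$ shows that \eqref{eq:psi} also holds for $\psi\coloneqq\log F_+'$. Being monotone, $\psi$ has a finite derivative at almost every $z$. For such $z$ and $z'\ge z+\delta$, divide $[z',z'+\eta]$ into $n$ equal parts and apply \eqref{eq:psi} to each:
\begin{equation}
0\le\psi(z'+\eta)-\psi(z')\le n\left(\psi(z+\eta/n)-\psi(z)\right)\to\eta\psi'(z).\label{eq:lip}
\end{equation}
Since $z$ can be taken arbitrarily negative, $\psi$ is locally Lipschitz. Therefore $F$ has a positive, locally Lipschitz derivative, and $u'=\exp(-F^{-1})$ shows that $u$ is regular.

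We have $\tau(F(z))=F'(z)$, which tends to zero as $z\to-\infty$ because $F$ is convex and bounded below. Finally, $\psi$ is differentiable at $z$ if and only if $F(z)\in D$, and then $\psi'(z)=\kappa(F(z))-1$. Thus \eqref{eq:lip} gives \eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:recursion}]
Say that a continuous function on an interval has property (P) if finitely many points cut the interval into relatively closed pieces, on each of which the function has a positive, locally Lipschitz derivative, and the derivative does not jump upward at the cut points. The identity has property (P). Suppose that every $\hat c_n$ has it. Differentiating \eqref{eq:g} and $c(s+g(s))=g(s)$, one-sidedly at cut points, gives
\begin{equation*}
g'(s)=\lambda R\sum_n\pi_n\frac{u''(\hat c_n(Rs+y_n))}{u''(g(s))}\hat c_n'(Rs+y_n),\qquad c'(s+g(s))=\frac{g'(s)}{1+g'(s)}.
\end{equation*}
Hence $g$ has property (P). So does $c$, whose derivative equals 1 to the left of $g(0)$ and is less than 1 to the right. By induction, (P) holds at every horizon.

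A function with property (P) is twice differentiable almost everywhere, and it is concave if its second derivative is nonpositive almost everywhere. The function and its inverse are locally Lipschitz, so both preserve null sets. This proves (i) and (ii).

For (iii), the formula for $g'$ shows that $g$ is continuously differentiable near $s$ and twice differentiable at $s$, so $w$ is a smooth point. Write $\xi=(p,a,b)$. Differentiating \eqref{eq:g} twice gives $g(s)=x$ and
\begin{equation*}
u'(x)=\lambda p,\qquad u''(x)g'=-\lambda Ra,\qquad u'''(x)(g')^2+u''(x)g''=\lambda R^2b.
\end{equation*}
The second equation gives $c'(w)=m$. By the first two, $\lambda R^2b=K(\xi)(u''(x)g')^2/u'(x)$. The third therefore becomes
\begin{equation*}
g''=-\left(K(\xi)-\kappa(x)\right)(g')^2/\tau(x).
\end{equation*}
Since $c''(w)=g''/(1+g')^3$, we obtain \eqref{eq:c2}. Substituting into \eqref{eq:J} gives $J(w)=\Gamma(\xi)$.
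\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:twopoint}]
(i) Let $\xi=\sum_n\pi_n\xi_n$ be a convex combination of points of the set, with first coordinate $p$ and $x=x(\xi)\in D$. The probability vectors $\pi'$ for which $\sum_n\pi_n'\xi_n$ has first coordinate $p$ form a polytope. It is cut out of the nonnegative orthant by two linear equations, so its vertices have at most two nonzero entries. Hence $\xi$ is a convex combination of admissible vectors with the same first coordinate $p$. It is admissible because the set $\{(a,b):pb\ge\kappa(x)a^2\}$ is convex.

(ii) The two vectors have the same first coordinate $p$, and we may assume that $x=f(\lambda p)\in D$. Put $a_n=-u''(x_n)>0$ and $b_n=u'''(x_n)>0$. We must show that
\begin{equation}
\frac{\left(\sum_n\pi_na_nv_n\right)^2}{\sum_n\pi_nb_nv_n^2}\le\frac{p}{\kappa(x)},\label{eq:goal}
\end{equation}
knowing that this holds for $v_1=v_2=1$.

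Suppose first that $a_1/b_1\le a_2/b_2$. Let $\bar v$ be the mean of $v_n$ under weights proportional to $\pi_nb_n$. Since $v_n$ and $a_n/b_n$ are oppositely ordered, Chebyshev's inequality gives $\sum_n\pi_na_nv_n\le\bar v\sum_n\pi_na_n$. Jensen's inequality gives $\sum_n\pi_nb_nv_n^2\ge\bar v^2\sum_n\pi_nb_n$. The left-hand side of \eqref{eq:goal} is thus at most its value at $v_1=v_2=1$.

Suppose instead that $a_1/b_1>a_2/b_2$. Since $\kappa(x_n)=\tau(x_n)b_n/a_n$ and $\tau$ is nondecreasing, we have $\kappa(x_2)>\kappa(x_1)$. Since $u'(x)=\lambda p\le\lambda u'(x_1)$, \eqref{eq:mono} gives $\kappa(x_1)\ge\kappa(x)$. By the Cauchy--Schwarz inequality, the left-hand side of \eqref{eq:goal} is at most
\begin{equation*}
\sum_n\pi_n\frac{a_n^2}{b_n}=\sum_n\pi_n\frac{u'(x_n)}{\kappa(x_n)}\le\frac{p}{\kappa(x)}.\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{10}

\bibitem[Carroll and Kimball(1996)]{CarrollKimball1996}
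Christopher~D. Carroll and Miles~S. Kimball.
\newblock On the concavity of the consumption function.
\newblock \emph{Econometrica}, 64(4):981--992, 1996.

\bibitem[Gollier and Kimball(2018)]{GollierKimball2018}
Christian Gollier and Miles~S. Kimball.
\newblock Toward a systematic approach to the economic effects of risk: Characterizing utility functions.
\newblock Toulouse School of Economics Working Paper 18-909, 2018.

\bibitem[Hardy et~al.(1952)Hardy, Littlewood, and P\'olya]{HLP1952}
Godfrey~H. Hardy, John~E. Littlewood, and George P\'olya.
\newblock \emph{Inequalities}.
\newblock Cambridge University Press, second edition, 1952.

\bibitem[Keynes(1936)]{Keynes1936}
John~Maynard Keynes.
\newblock \emph{The General Theory of Employment, Interest, and Money}.
\newblock Harcourt, Brace \& World, New York, 1936.

\bibitem[Ma et~al.(2020)Ma, Stachurski, and Toda]{MaStachurskiToda2020}
Qingyin Ma, John Stachurski, and Alexis~Akira Toda.
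\newblock The income fluctuation problem and the evolution of wealth.
\newblock \emph{Journal of Economic Theory}, 187:105003, 2020.

\bibitem[Muraviev(2011)]{Muraviev2011}
Roman Muraviev.
\newblock Additive habit formation: Consumption in incomplete markets with random endowments.
\newblock arXiv:1106.2980, 2011.

\bibitem[P\'ales and Pasteczka(2020)]{PalesPasteczka2020}
Zsolt P\'ales and Pawe{\l} Pasteczka.
\newblock On the Jensen convex and Jensen concave envelopes of means.
\newblock arXiv:2007.10153, 2020.

\bibitem[Suen(2011)]{Suen2011}
Richard M.~H. Suen.
\newblock Concave consumption function and precautionary wealth accumulation.
\newblock University of Connecticut Working Paper 2011-23, 2011.

\bibitem[Toda(2021)]{Toda2021}
Alexis~Akira Toda.
\newblock Necessity of hyperbolic absolute risk aversion for the concavity of consumption functions.
\newblock \emph{Journal of Mathematical Economics}, 94:102460, 2021.
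\newblock arXiv:2009.13564.

\bibitem[Toda(2026)]{Toda2026}
Alexis~Akira Toda.
\newblock Conditional impatience and concavity of consumption functions.
\newblock arXiv:2608.29488, 2026.

\end{thebibliography}

\end{document}
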